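\documentclass[12pt, reqno, oneside, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{allcolors=blue,colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title[On the minimisation of Neumann eigenvalues]{On the minimisation of Neumann eigenvalues over convex domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farrington proved that, for large $k$, the $k$-th Neumann eigenvalue of the Laplacian has a minimiser among convex domains of unit diameter, and among planar convex domains of unit perimeter, and that these minimisers converge to a ball as $k\to+\infty$. We give a short proof of these results, including existence for every $k\geq 3$ in the plane. Instead of estimating the remainder in Weyl's law, we compare all the domains of a convergent sequence with one fixed subdomain. For the perimeter problem in higher dimensions, the same comparison gives the optimal rate at which the diameter may be allowed to grow with $k$.
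\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. By a convex domain we mean a non-empty bounded open convex set $\Omega\subset\R^{d}$. We write $|\Omega|$ for its volume, $|\partial\Omega|$ for its perimeter and
\begin{equation*}
0=\mu_{1}(\Omega)<\mu_{2}(\Omega)\leq\mu_{3}(\Omega)\leq\cdots
\end{equation*}
for the eigenvalues of its Neumann Laplacian. For each \emph{fixed} convex domain, Weyl's law \cite[\S 3.3]{FLW} states that
\begin{equation}\label{eq:weyl}
\lim_{k\to+\infty}\frac{k^{2/d}}{\mu_{k}(\Omega)}=\frac{|\Omega|^{2/d}}{W_{d}},\qquad W_{d}:=4\pi^{2}\omega_{d}^{-2/d},
\end{equation}
where $\omega_{d}$ is the volume of the unit ball of $\R^{d}$. A large volume therefore makes the high eigenvalues small, and one expects the ball to be asymptotically optimal in the problems
\begin{gather}
\inf\{\mu_{k}(\Omega):\Omega\subset\R^{2}\text{ convex domain},\ |\partial\Omega|=1\},\label{prob:perim}\\
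\inf\{\mu_{k}(\Omega):\Omega\subset\R^{d}\text{ convex domain},\ \diam(\Omega)=1\}.\label{prob:diam}
\end{gather}
The difficulty is that the minimiser changes with $k$ and might collapse, so that \eqref{eq:weyl} does not apply to it. Convergence of sets will always refer to the Hausdorff distance
\begin{equation*}
d_{H}(X,Y):=\max\Big\{\sup_{x\in X}\dist(x,Y),\ \sup_{y\in Y}\dist(y,X)\Big\},
\end{equation*}
which does not distinguish between a set and its closure.

For Dirichlet eigenvalues, convergence of minimisers to the ball was proved by Bucur and Freitas \cite{BF} for the planar perimeter problem, and by van den Berg \cite{vdB} for both constraints in every dimension. Neumann eigenvalues, unlike Dirichlet eigenvalues, are not monotone under inclusion. Van den Berg, Bucur and Gittins \cite{vdBBG} treated the version of \eqref{prob:perim} for rectangles, and Farrington \cite{Far} then proved the two theorems below. Our references to \cite{Far} follow the arXiv version.

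\begin{thm}[{\cite[Thm. 1.3]{Far}}]\label{thm:perim}
Problem \eqref{prob:perim} has a minimiser for every $k\geq3$, and has none for $k=2$. Up to translations, every sequence of minimisers converges to the disc of unit perimeter as $k\to+\infty$.
\end{thm}

\begin{thm}[{\cite[Thm. 1.4]{Far}}]\label{thm:diam}
For every $d\geq2$ there is $N_{d}\in\N$ such that \eqref{prob:diam} has a minimiser whenever $k\geq N_{d}$. Up to translations, every sequence of minimisers converges to the ball of unit diameter as $k\to+\infty$. The least possible value of $N_{2}$ is $3$.
\end{thm}

The planar existence statements were also obtained by Bogosel, Henrot and Michetti \cite{BHM}. When $d\geq3$, a perimeter constraint alone allows long thin cuboids, on which $\mu_{k}$ is arbitrarily small. Farrington therefore also studied the problem
\begin{equation}\label{prob:both}
\inf\{\mu_{k}(\Omega):\Omega\subset\R^{d}\text{ convex domain},\ |\partial\Omega|\leq1,\ \diam(\Omega)\leq f(k)\},
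\end{equation}
and proved the next statement for $1\ll f(k)\ll k^{1/(d(d-1))}$, see \cite[Thm. 1.5]{Far}. Our argument gives a larger range, which is optimal by Example \ref{ex:sharp}. For instance, when $d=3$ the exponent $1/6$ becomes $2/3$.

\begin{thm}\label{thm:both}
Let $d\geq3$ and let $f:\N\to\R_{>0}$ satisfy $f(k)\to+\infty$ and $f(k)=o(k^{2/(d(d-2))})$. Then \eqref{prob:both} has a minimiser for all sufficiently large $k$. Up to translations, every sequence of minimisers converges to the ball of unit perimeter as $k\to+\infty$.
\end{thm}

The proofs in \cite{Far} are built on a family of upper bounds for the Neumann counting function, with leading terms approaching Weyl's and with explicit remainders. These come from a decomposition into cubes of two sizes and the Minkowski--Steiner formula. They are made uniform through the monotonicity of quermassintegrals, converted into eigenvalue bounds, and then combined with quantitative isoperimetric and isodiametric inequalities. Much finer uniform spectral asymptotics on convex sets have since been established by Frank and Larson \cite{FL1,FL2}, using heat kernel estimates among other tools.

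Our observation is that no remainder estimate is needed if one applies compactness \emph{first}. The members of a convergent sequence of convex domains eventually share a fixed subdomain $A$, possibly empty, which fills all but a small part of their volume. We compare them with $A$ through the inequality
\begin{equation*}
\frac{1}{\mu_{k}(\Omega)}\leq\frac{1}{\mu_{k-m}(A)}+\frac{\delta^{2}}{\pi^{2}},
\end{equation*}
where $m$ is the number of grid cells of diameter $\delta$ that meet $\Omega\setminus A$. This takes the place of domain monotonicity, and Weyl's law is needed only for $A$ and for the ball.

The ingredients of this inequality are old. Applying the Payne--Weinberger inequality on the cells of a grid is the idea of \cite[Prop. A.1]{GL} and of \cite{Far}. The case $A=\emptyset$ is the bound in \cite[Cor. 2.2]{CFHLLS}, derived there from a lemma of Buser; see also Funano \cite{Fun} for domain monotonicity up to a constant factor. Adding the reciprocals is the mechanism of Weyl's inequality for sums of compact operators \cite{Weyl}, a classical way to discard small perturbations in spectral asymptotics \cite{BS}. For planar existence we use the slicing argument of Cavallina et al.\ \cite[Thm. 2.4]{CFHLLS}, as \cite{Far} does. The possibility of identifying the limit without a quantitative isodiametric inequality is already noted in \cite[\S 3]{Far}. We do not consider the results of \cite{Far} on other boundary conditions.

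\medskip
\textbf{Plan of the paper:} Section \ref{sec:comparison} contains the comparison inequality and two semicontinuity statements, one for $k\to+\infty$ and one for fixed $k$. Theorems \ref{thm:perim} and \ref{thm:diam} are proved in Section \ref{sec:proofs}. Section \ref{sec:growth} treats Theorem \ref{thm:both} and its sharpness.

\section{Comparing Neumann eigenvalues of nested domains}\label{sec:comparison}

Apart from \eqref{eq:weyl}, the only spectral estimate that we quote is the Payne--Weinberger inequality \cite{PW,Beb}: every convex domain satisfies
\begin{equation}\label{eq:PW}
\mu_{2}(\Omega)>\frac{\pi^{2}}{\diam(\Omega)^{2}}.
\end{equation}
Its strictness, for which see also \cite{ABF}, is used only to exclude $k=2$ in Theorems \ref{thm:perim} and \ref{thm:diam}. We use the variational principle in the following two forms.
\begin{itemize}
\item[(V1)] If $j\geq2$ and $u\in H^{1}(\Omega)$ is orthogonal in $L^{2}(\Omega)$ to the first $j-1$ eigenfunctions, then $\int_{\Omega}u^{2}\leq\mu_{j}(\Omega)^{-1}\int_{\Omega}|\nabla u|^{2}$.
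\item[(V2)] Any collection of at most $k-1$ homogeneous linear conditions on $H^{1}(\Omega)$ is satisfied by some $u\in H^{1}(\Omega)\cap C^{\infty}(\Omega)$ with $\int_{\Omega}u^{2}=1$ and $\int_{\Omega}|\nabla u|^{2}\leq\mu_{k}(\Omega)$, namely by a combination of the first $k$ eigenfunctions.
\end{itemize}

A \emph{grid} is the face-to-face tiling of $\R^{d}$, up to a null set, by translates of an open cuboid, which we call its cells. We set $1/\mu_{1}(\Omega)=+\infty$, and $1/\mu_{j}(\emptyset)=0$ for all $j\geq1$. With this convention \eqref{eq:weyl} also holds for the empty set.

\begin{lemma}\label{lem:comparison}
Let $\Omega$ be a convex domain and let $A\subset\Omega$ be a convex domain or the empty set. Suppose that $\Omega\setminus A$ meets at most $m$ cells of a grid whose cells have diameter $\delta$. Then, for all $k>m$,
\begin{equation}\label{eq:comparison}
\frac{1}{\mu_{k}(\Omega)}\leq\frac{1}{\mu_{k-m}(A)}+\frac{\delta^{2}}{\pi^{2}}.
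\end{equation}
In particular, if $\Omega$ meets fewer than $k$ cells then $\mu_{k}(\Omega)\geq\pi^{2}/\delta^{2}$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Choose $u$ as in (V2) with $\int_{Q\cap\Omega}u=0$ for each cell $Q$ meeting $\Omega\setminus A$ and, if $A\neq\emptyset$, with $u|_{A}$ orthogonal to the first $k-m-1$ eigenfunctions of $A$. The sets $Q\cap\Omega$ are pairwise disjoint convex domains of diameter at most $\delta$, and together with $A$ they cover $\Omega$ up to a null set. By (V1) and \eqref{eq:PW},
\begin{equation*}
1\leq\int_{A}u^{2}+\sum_{Q}\int_{Q\cap\Omega}u^{2}\leq\Big(\frac{1}{\mu_{k-m}(A)}+\frac{\delta^{2}}{\pi^{2}}\Big)\int_{\Omega}|\nabla u|^{2}.
\end{equation*}
The last integral is at most $\mu_{k}(\Omega)$, which gives \eqref{eq:comparison}. For the final assertion take $A=\emptyset$ and $m=k-1$.
\end{proof}

For a non-empty compact convex set $K$ and $r>0$, let
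\begin{equation*}
K_{r}:=\{x\in K:\dist(x,\partial K)>r\}.
\end{equation*}
This is a convex domain or the empty set. Every convex domain $\Omega$ with $d_{H}(\Omega,K)<r$ satisfies
\begin{equation}\label{eq:inner}
K_{r}\subset\Omega\qquad\text{and}\qquad\Omega\setminus K_{r}\subset\{x:\dist(x,\partial K)\leq r\}.
\end{equation}
The second inclusion is immediate. For the first, if $x\in K_{r}\setminus\Omega$, then there is a unit vector $\nu$ with $(y-x)\cdot\nu\leq0$ for all $y\in\Omega$. The point $x+r\nu\in K$ is then at distance at least $r$ from $\Omega$, which is impossible.

We can now prove the one-sided Weyl law for varying domains on which the theorems rest. The limit $K$ is allowed to have empty interior, so collapsing sequences need no separate treatment.

\begin{prop}\label{prop:weyl}
Suppose that convex domains $\Omega_{k}$ converge to a compact convex set $K$ as $k\to+\infty$ along some sequence of integers. Then, along that sequence,
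\begin{equation*}
\limsup_{k\to+\infty}\frac{k^{2/d}}{\mu_{k}(\Omega_{k})}\leq\frac{|K|^{2/d}}{W_{d}}.
\end{equation*}
\end{prop}

\begin{proof}
Fix $0<\epsilon<1$. Since $\partial K$ is a compact null set, there is $r>0$ such that $U:=\{x:\dist(x,\partial K)\leq2r\}$ has volume at most $\epsilon^{d+1}$. Take a grid of cubes of side $\epsilon k^{-1/d}$. By \eqref{eq:inner}, for large $k$ we have $K_{r}\subset\Omega_{k}$, and every cube meeting $\Omega_{k}\setminus K_{r}$ lies in $U$. Each cube has volume $\epsilon^{d}/k$, so there are at most $\epsilon k$ of them. Lemma \ref{lem:comparison} gives
\begin{equation*}
\frac{k^{2/d}}{\mu_{k}(\Omega_{k})}\leq\frac{k^{2/d}}{\mu_{k-\lfloor\epsilon k\rfloor}(K_{r})}+\frac{d\epsilon^{2}}{\pi^{2}}.
\end{equation*}
By \eqref{eq:weyl} for the fixed set $K_{r}$, the first term on the right tends to $(1-\epsilon)^{-2/d}|K_{r}|^{2/d}/W_{d}$. Now use $|K_{r}|\leq|K|$ and let $\epsilon\downarrow0$.
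\end{proof}

For the existence of minimisers we also need lower semicontinuity at a fixed index. This is well known, as is continuity \cite{Ross}. For completeness we include a direct proof by homothety; a related argument appears in \cite[App. A]{LW}.

\begin{lemma}\label{lem:lsc}
If convex domains $\Omega_{n}$ converge to a convex domain $\Omega$, then $\mu_{k}(\Omega)\leq\liminf_{n\to+\infty}\mu_{k}(\Omega_{n})$ for each $k\geq2$.
\end{lemma}

\begin{proof}
Assume that $0\in\Omega$, fix $0<t<1$ and put $R=t^{-1}\diam(\Omega)$. For large $n$ we have $\Omega_{n}\subset t^{-1}\Omega$ and, by \eqref{eq:inner}, $t\Omega\subset\Omega_{n}$. Choose $u$ on $\Omega_{n}$ as in (V2) with $u|_{t\Omega}$ orthogonal to the first $k-1$ eigenfunctions of $t\Omega$. For $x\in\Omega_{n}$ we have $|x|\leq R$, $t^{2}x\in t\Omega$ and
\begin{equation*}
u(x)=u(t^{2}x)+\int_{t^{2}}^{1}x\cdot\nabla u(sx)\,ds.
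\end{equation*}
Minkowski's inequality in $L^{2}(\Omega_{n})$, a change of variables and (V1) yield
\begin{align*}
1&\leq t^{-d}\big(\|u\|_{L^{2}(t\Omega)}+(1-t^{2})R\,\|\nabla u\|_{L^{2}(\Omega_{n})}\big)\\
&\leq t^{-d}\big(t\,\mu_{k}(\Omega)^{-1/2}+(1-t^{2})R\big)\,\mu_{k}(\Omega_{n})^{1/2}.
\end{align*}
Let $n\to+\infty$ and then $t\uparrow1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:perim} and \ref{thm:diam}}\label{sec:proofs}

We use three textbook facts from convex geometry, see \cite[\S\S 6--8]{Gru}.
\begin{itemize}
\item A sequence of convex domains of bounded diameter has, after translations, a subsequence converging to a compact convex set (Blaschke's theorem).
\item Volume and diameter pass to such limits, and so does perimeter when the limit has interior points.
\item Among convex domains of given diameter, or of given perimeter, balls and only balls have the largest volume.
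\end{itemize}

Consider any one of the problems \eqref{prob:perim}, \eqref{prob:diam} and \eqref{prob:both}, with $f(k)\to+\infty$ in the last case. Let $B$ be the ball of unit diameter for \eqref{prob:diam}, and the ball of unit perimeter otherwise. Then $B$ is admissible for all large $k$. We call a domain $\Omega$ \emph{$k$-competitive} if it is admissible at index $k$ and $\mu_{k}(\Omega)\leq\mu_{k}(B)$.

\begin{prop}\label{prop:main}
Suppose that, for large $k$, the diameters of the $k$-competitive domains are bounded independently of $k$. Then minimisers exist for all large $k$ and, up to translations, every sequence of minimisers converges to $B$.
\end{prop}

\begin{proof}
Let $\Omega_{k}$ be $k$-competitive, with $k\to+\infty$ along any sequence. After translations, a subsequence converges to a compact convex set $K$. Along it, \eqref{eq:weyl} and Proposition \ref{prop:weyl} give
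\begin{equation*}
\frac{|B|^{2/d}}{W_{d}}=\lim_{k\to+\infty}\frac{k^{2/d}}{\mu_{k}(B)}\leq\limsup_{k\to+\infty}\frac{k^{2/d}}{\mu_{k}(\Omega_{k})}\leq\frac{|K|^{2/d}}{W_{d}}.
\end{equation*}
Thus $|K|\geq|B|$, while the diameter, respectively the perimeter, of $K$ is at most that of $B$. So $K$ is a translate of $\overline{B}$. As this applies to every subsequence, every sequence of $k$-competitive domains converges to $B$ up to translations. This includes every sequence of minimisers.

It follows that, for all large $k$, every $k$-competitive domain has volume at least $|B|/2$. Fix such a $k$ and take a minimising sequence. Replacing terms by $B$ where necessary, we may assume that it consists of $k$-competitive domains. After translations, a subsequence converges to a compact convex set of volume at least $|B|/2$. The interior of this set is admissible, and is a minimiser by Lemma \ref{lem:lsc}.
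\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:perim} and \ref{thm:diam}]
Every admissible domain has diameter at most $D$, where $D=1/2$ for \eqref{prob:perim} and $D=1$ for \eqref{prob:diam}. Proposition \ref{prop:main} therefore gives existence for large $k$ and convergence to the ball. It remains to decide, when $d=2$, exactly which $k\geq2$ admit a minimiser.

For $k=2$, thin admissible rectangles have $\mu_{2}$ arbitrarily close to $\pi^{2}/D^{2}$. By \eqref{eq:PW} this value is the infimum and it is not attained.

Let $k\geq3$. Take a minimising sequence $\Omega_{n}$ converging to a compact convex set $K$. If $K$ has interior points, its interior is a minimiser by Lemma \ref{lem:lsc}. Otherwise $K$ lies in a segment of length $D$, so $\Omega_{n}$ lies in a rectangle with sides $D+\eta_{n}$ and $\eta_{n}$, where $\eta_{n}\to0$. Following \cite{CFHLLS}, we cut this rectangle across its long side into $k-1$ equal cells. Their diameter tends to $D/(k-1)$, so by Lemma \ref{lem:comparison} the infimum is at least $\pi^{2}(k-1)^{2}/D^{2}$.

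In that case the admissible square $S$ is a minimiser. Indeed, it has side $s\geq D/2$ and eigenvalues $\pi^{2}(i^{2}+j^{2})/s^{2}$ for integers $i,j\geq0$. At least $k$ pairs satisfy $i^{2}+j^{2}\leq(k-1)^{2}/4$: there are $1+2\lfloor(k-1)/2\rfloor$ of them with $ij=0$, and there is also $(1,1)$ when $k\geq4$. Hence $\mu_{k}(S)\leq\pi^{2}(k-1)^{2}/D^{2}$.
\end{proof}

\section{Growing diameter constraints}\label{sec:growth}

For Theorem \ref{thm:both} we only have to check the hypothesis of Proposition \ref{prop:main}. We use John's theorem \cite{John}: after a rigid motion, any convex domain satisfies $E\subset\Omega\subset dE$ for an ellipsoid $E=\{x:\sum_{i}x_{i}^{2}/a_{i}^{2}<1\}$ with $a_{1}\geq\cdots\geq a_{d}>0$.

\begin{proof}[Proof of Theorem \ref{thm:both}]
Let $\Omega$ be $k$-competitive and let $E$ be as above. We write $C$ for positive constants depending only on $d$. Clearly $a_{1}\leq f(k)$. The orthogonal projection onto $\{x_{d}=0\}$ does not increase surface measure, and the projection of $\partial\Omega$ contains that of $E$. Hence
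\begin{equation}\label{eq:shadow}
\omega_{d-1}\,a_{1}\cdots a_{d-1}\leq|\partial\Omega|\leq1.
\end{equation}

By \eqref{eq:weyl} there is $c=c(d)>0$ such that $h:=ck^{-1/d}$ satisfies $\pi^{2}/(dh^{2})>\mu_{k}(B)$ for all $k$. Since $\mu_{k}(\Omega)\leq\mu_{k}(B)$, Lemma \ref{lem:comparison} shows that $\Omega$ meets at least $k$ cells of any grid of cubes of side $h$. But $\Omega$ lies in a cuboid with sides $2da_{1},\ldots,2da_{d}$, so
\begin{align*}
k\leq\prod_{i=1}^{d}\Big(1+\frac{2da_{i}}{h}\Big)&\leq C\sum_{j=0}^{d}a_{1}\cdots a_{j}\,k^{j/d}\\
&\leq C\Big(\big(1+f(k)k^{1/d}\big)^{d-2}+k^{(d-1)/d}+a_{1}\cdots a_{d}\,k\Big).
\end{align*}
Here we used $a_{1}\leq f(k)$ for $j\leq d-2$, and \eqref{eq:shadow} for $j=d-1$. The assumption on $f$ says that $f(k)k^{1/d}=o(k^{1/(d-2)})$, so the first two terms in the last line are $o(k)$. Thus $a_{1}\cdots a_{d}\geq1/C$ once $k$ exceeds a threshold depending only on $d$ and $f$. By \eqref{eq:shadow} this gives $a_{d}\geq1/C$. Since \eqref{eq:shadow} also gives $a_{1}a_{d}^{d-2}\leq C$, we conclude that $\diam(\Omega)\leq2da_{1}\leq C$. Proposition \ref{prop:main} now applies.
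\end{proof}

Finally, we show that $o$ cannot be replaced by $O$ in Theorem \ref{thm:both}.

\begin{ex}\label{ex:sharp}
Let $d\geq3$, $f(k)=Mk^{2/(d(d-2))}$ and $L=f(k)/\sqrt{d}$. For each $k$, the cuboid $P=(0,L)^{d-2}\times(0,\eta)^{2}$ is admissible in \eqref{prob:both} if $\eta$ is small enough. Its eigenvalues include $\pi^{2}(n_{1}^{2}+\cdots+n_{d-2}^{2})/L^{2}$ for all integers $0\leq n_{i}<k^{1/(d-2)}$, and there are at least $k$ such tuples. So
\begin{equation*}
\mu_{k}(P)\leq\pi^{2}d\,k^{2/(d-2)}L^{-2}=\pi^{2}d^{2}M^{-2}k^{2/d}.
\end{equation*}
If $M$ is so large that $\pi^{2}d^{2}M^{-2}<W_{d}|B|^{-2/d}$, then by Proposition \ref{prop:weyl} no sequence of minimisers can converge to $B$.
\end{ex}

\end{document}
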